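\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{lemmaA}[theoremA]{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pM}{\partial M}

\begin{document}

\title[Complete Riemannian extensions]{A short proof of the existence of complete Riemannian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Pigola and Veronelli states that a metrically complete Riemannian manifold with smooth, possibly non-compact, boundary is a domain in a complete Riemannian manifold without boundary, and that the diffeomorphism type of the added piece can be prescribed. We give a short and elementary proof. The conformal factor that makes the extension complete is read off from a single Lipschitz function, a variant of the compactness radius of Nomizu and Ozeki, and completeness is checked by producing one Cauchy sequence in the original manifold.
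\end{abstract}

\maketitle

\section*{Introduction}

Let $(M,g_M)$ be a Riemannian manifold with smooth boundary $\pM\neq\emptyset$. Many constructions in geometric analysis are available on complete manifolds without boundary, and a convenient way of transferring them to $M$ is to place $M$ inside such a manifold.

\begin{definition*}
A Riemannian manifold $(N,g_N)$ is a Riemannian extension of $(M,g_M)$ if $\dim N=\dim M$ and there is a smooth embedding $M\hookrightarrow N$ that pulls $g_N$ back to $g_M$.
\end{definition*}

A partition of unity prolongs the metric across $\pM$, so the issue is to make the prolongation complete without touching $M$. K. Nomizu and H. Ozeki, \cite{NO}, proved that every metric on a manifold without boundary is conformal to a complete one; see \cite{MMSZ} for a recent version in length spaces. J. Morrow, \cite{Mo}, observed that the metric can be left unchanged on a given compact set, and this settles the case of compact $M$. For compact $M$, extensions with quantitative bounds on the geometry are constructed by O. M\"uller in \cite{Mu}. The general case is due to S. Pigola and G. Veronelli, \cite[Theorem A]{PV1}, \cite[Theorem A]{PV2}, and it is their theorem that we reprove here.

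\begin{theoremA}[Pigola--Veronelli]\label{th-main}
Let $(M,g_M)$ be a connected Riemannian $m$-manifold with smooth boundary $\pM\neq\emptyset$, and let $Q$ be a smooth $m$-manifold with $\partial Q$ diffeomorphic to $\pM$. Then $(M,g_M)$ has a Riemannian extension $(N,g_N)$, with $\partial N=\emptyset$, such that $N\setminus M$ is diffeomorphic to the interior of $Q$. If $(M,g_M)$ is complete, then $(N,g_N)$ can be taken complete.
\end{theoremA}

The choice $Q=M$ is always admissible, whence the following.

\begin{corollaryA}
Every complete connected Riemannian manifold with smooth nonempty boundary has a geodesically complete Riemannian extension without boundary.
\end{corollaryA}

The difficulty is that, once the metric is prolonged, paths may take shortcuts outside $M$, and these may be arbitrarily close to $\pM$. For instance, a thin closed strip in $\rr^2\setminus\{0\}$ that spirals into the origin with infinite length is complete for its own distance, but not for the ambient one.

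The only earlier proof of Theorem \ref{th-main} known to us is the original one, which in the 2016 versions of \cite{PV1,PV2} runs as follows. A reflection in Fermi coordinates shows that $M$ has a complete neighborhood $P$ with smooth boundary. The complement of $P$ is cut into pieces by a compact exhaustion, and two families of conformal factors are chosen on these pieces. Finally, a divergent path that leaves $P$ infinitely often is modified along each of its excursions. This requires the Hopf--Rinow theorem for length spaces and a comparison between the intrinsic and the ambient length of Lipschitz paths.

None of these steps is needed in the proof below. We let $r(x)$ be a scale at which the ambient balls centered at $x$ are relatively compact and the intrinsic distance of $M$ is at most twice the ambient one. We multiply lengths by at least $1/r(x)$ at the points $x$ whose distance from $M$ is at least $r(x)$. Then we walk along a path in steps of size $r$. A step taken far from $M$ has new length at least $1/2$. Steps taken close to $M$ can be followed by points of $M$, and these form a Cauchy sequence.

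We keep from \cite{PV1,PV2} the general plan (glue, prolong the metric, deform conformally) and the use of convex half-balls to compare distances locally, which occurs in the proof of \cite[Lemma 4]{PV1}. The idea of defining a Lipschitz function as the supremum of admissible radii, and of dividing the metric by it, is that of \cite{NO}. Steps proportional to a Lipschitz scale are familiar from Whitney chains. What we add is the inclusion of the distance comparison in the definition of the radius, together with the argument of Lemma \ref{lem-complete}.

\section{The gluing and the conformal deformation}

This section contains the whole proof of Theorem \ref{th-main}. Besides partitions of unity, it relies only on the two textbook facts recalled first.

\subsection{Preliminaries}

Manifolds are smooth, Hausdorff and second countable. The distance of a Riemannian manifold, with or without boundary, is the infimum of the lengths of piecewise $C^1$ paths; it equals $+\infty$ between different components. The manifold is \emph{complete} if all Cauchy sequences converge.

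\smallskip
\noindent (I) \textit{Gluing}, \cite[Theorem 9.29]{Lee}. Let $M$ and $Q$ be smooth $m$-manifolds with nonempty boundaries and let $\eta:\pM\to\partial Q$ be a diffeomorphism. Then $M\cup_\eta Q$ has a structure of smooth manifold without boundary in which $M$ and $Q$ are smoothly embedded as closed domains, meeting exactly along their common boundary.

\smallskip
\noindent (II) \textit{Hopf--Rinow}, \cite[Chapter 7]{dC}. A Riemannian manifold without boundary is complete if and only if it is geodesically complete. Since a geodesic $\gamma:[0,b)\to N$, $b<+\infty$, that stays in a compact set can be continued past $b$, it follows that $N$ is complete provided every smooth regular path $\gamma:[0,b)\to N$ of finite length has relatively compact image.

\smallskip
Let now $(N,h)$ be a Riemannian manifold without boundary and let $M\subset N$ be a closed domain with smooth boundary. We write $d$ for the distance of $(N,h)$, $B(x,\rho)$ for its open balls, and $d_M$ for the distance of $(M,h|_M)$. Thus $d\leq d_M$ on $M$.

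\begin{definition}
A set $A\subset N$ is good if it is relatively compact and
\[
d_M(p,q)\leq 2\,d(p,q)\qquad\text{for all }p,q\in A\cap M.
\]
\end{definition}

Note that every subset of a good set is good.

\subsection{The proof of Theorem \ref{th-main}}

Fix a diffeomorphism $\eta:\pM\to\partial Q$ and let $N=M\cup_\eta Q$. By (I), $M$ is a closed domain of $N$ and $N\setminus M$ is diffeomorphic to the interior of $Q$. The metric is constructed through three lemmas. The first gives the first assertion of the theorem, and the other two give the second.

\begin{lemmaA}\label{lem-extend}
There is a Riemannian metric $h$ on $N$ with $h=g_M$ on $M$.
\end{lemmaA}

Fix any such $h$, and use the notation introduced above.

\begin{lemmaA}\label{lem-radius}
There is a $1$-Lipschitz function $r:(N,d)\to(0,1]$ such that the ball $B(x,7r(x))$ is good for every $x\in N$.
\end{lemmaA}

\begin{lemmaA}\label{lem-complete}
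Let $F=\{x\in N: d(x,M)\geq r(x)\}$. There is a smooth function $\lambda:N\to[1,+\infty)$ such that
\begin{equation}\label{eq-lambda}
\lambda=1\ \text{ on }M,\qquad \lambda\geq 1/r\ \text{ on }F.
\end{equation}
If $(M,d_M)$ is complete, then the metric $g_N=\lambda^2h$ is complete.
\end{lemmaA}

Since $g_N=g_M$ on $M$, Theorem \ref{th-main} follows. We now prove the lemmas in order.

\begin{proof}[Proof of Lemma \ref{lem-extend}]
Each $x\in N$ has an open neighborhood $U$ with a Riemannian metric equal to $g_M$ on $U\cap M$. This is clear if $x\notin\pM$. If $x\in\pM$, the coefficients of $g_M$ in a chart extend smoothly across the boundary, and the extended symmetric matrix is positive definite near $x$. Patch these local metrics with a partition of unity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-radius}]
\textit{Step 1. Every $x\in N$ is the center of a good ball.} If $x\notin M$, a small ball is relatively compact and misses $M$. If $x\in M$, take coordinates centered at $x$ in which $M$ is the whole space or a half-space. After a linear change, $h$ agrees at $x$ with the Euclidean metric $e$. Hence, on a small relatively compact coordinate ball $U$ centered at $x$,
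\[
\tfrac12\, e\leq h\leq 2e,\qquad\text{and $U\cap M$ is convex in the coordinates.}
\]
Choose $\rho>0$ with $B(x,3\rho)\subset U$, and let $p,q\in B(x,\rho)\cap M$. We have $d(p,q)<2\rho$, and every path of length less than $2\rho$ issuing from $p$ stays in $U$. Therefore $d(p,q)\geq|p-q|/\sqrt2$. On the other hand, the straight segment from $p$ to $q$ lies in $M$, so that
\[
d_M(p,q)\leq\sqrt2\,|p-q|\leq2\,d(p,q).
\]

\noindent\textit{Step 2. Definition of $r$.} Set
\[
r(x)=\tfrac18\sup\{\rho\in(0,1]: B(x,\rho)\text{ is good}\}.
\]
Then $r(x)>0$ by Step 1, and $B(x,7r(x))$ is good because it is contained in a good ball. If $B(x,\rho)$ is good and $d(x,y)<\rho$, then its subset $B(y,\rho-d(x,y))$ is good. Thus $8r(y)\geq8r(x)-d(x,y)$ for all $x,y\in N$, and in particular $r$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-complete}]
\textit{Step 1. Construction of $\lambda$.} As $r$ is continuous and positive, $F$ is closed and disjoint from the closed set $M$. Cover $N$ by relatively compact open sets $U_i$, none of which meets both $M$ and $F$, and take a subordinate partition of unity $\{\phi_i\}$. Let $c_i=\sup_{U_i}1/r\in[1,+\infty)$ if $U_i$ meets $F$, and $c_i=1$ otherwise. Then $\lambda=\sum_ic_i\phi_i\geq1$ satisfies \eqref{eq-lambda}.

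\smallskip
\noindent\textit{Step 2. Cutting a path into arcs.} Assume that $(M,d_M)$ is complete and $g_N$ is not. By (II), there is a smooth regular path $\gamma:[0,\ell)\to N$ of finite $g_N$-length whose image is not relatively compact. We parametrize it by $h$-arclength; then $\ell<+\infty$ because $\lambda\geq1$. For every $t\in[0,\ell)$ we have $t+r(\gamma(t))<\ell$, since otherwise $\gamma([t,\ell))$ would lie in the relatively compact ball $B(\gamma(t),r(\gamma(t)))$. So we can define, for all $k\geq0$,
\[
t_0=0,\qquad x_k=\gamma(t_k),\qquad r_k=r(x_k),\qquad t_{k+1}=t_k+r_k,
\]
and we obtain
\begin{equation}\label{eq-sum}
\sum_k r_k\leq\ell<+\infty.
\end{equation}
The arc $\gamma_k=\gamma|_{[t_k,t_{k+1}]}$ has $h$-length $r_k$ and $r$ is $1$-Lipschitz. Therefore
\begin{equation}\label{eq-arc}
d(x_k,y)\leq r_k\quad\text{and}\quad r(y)\leq2r_k\qquad\text{for every point $y$ of $\gamma_k$.}
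\end{equation}

\noindent\textit{Step 3. Almost all arcs start close to $M$.} Suppose that $d(x_k,M)\geq3r_k$. By \eqref{eq-arc}, every point $y$ of $\gamma_k$ satisfies $d(y,M)\geq2r_k\geq r(y)$. Hence $y\in F$ and $\lambda(y)\geq1/(2r_k)$, so the $g_N$-length of $\gamma_k$ is at least $1/2$. This can happen only for finitely many $k$. For all large $k$ we can thus choose
\[
p_k\in M\quad\text{with}\quad d(x_k,p_k)<3r_k.
\]

\noindent\textit{Step 4. The points $p_k$ converge.} Applying \eqref{eq-arc} to $y=x_{k+1}$ we get
\[
d(x_k,p_{k+1})<r_k+3r_{k+1}\leq7r_k.
\]
So $p_k$ and $p_{k+1}$ both lie in the good ball $B(x_k,7r_k)$, and
\[
d_M(p_k,p_{k+1})\leq2\,d(p_k,p_{k+1})\leq20\,r_k.
\]
By \eqref{eq-sum}, $\{p_k\}$ is a Cauchy sequence in $(M,d_M)$, hence it converges to some $p\in M$. Then $d(x_k,p)\leq3r_k+d_M(p_k,p)\to0$, and the continuity of $r$ gives $r(p)=\lim_kr_k=0$. This contradicts $r>0$.
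\end{proof}

\section{An application to corners and submanifolds}

No neighborhood of $\pM$ enters the proofs of Lemmas \ref{lem-radius} and \ref{lem-complete}, and for this reason they apply to more general subsets. Say that $M\subset N$ is a \emph{submanifold with corners} if, near each of its points, it is given in some chart of $N$ by $[0,+\infty)^j\times\rr^{n-j}\times\{0\}\subset\rr^m$, where $0\leq j\leq n\leq m$. This includes submanifolds of any codimension, with or without boundary. As before, $d_M$ is defined by means of piecewise $C^1$ paths in $M$.

\begin{corollary}
Let $(N,h)$ be a Riemannian manifold without boundary and let $M\subset N$ be a submanifold with corners which is closed as a subset. The following are equivalent.
\begin{itemize}
\item[(a)] $(M,d_M)$ is complete.
\item[(b)] There is a smooth function $\lambda\geq1$ on $N$, with $\lambda=1$ on $M$, such that $\lambda^2h$ is complete.
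\end{itemize}
\end{corollary}

\begin{proof}
Apart from the closedness of $M$, the proofs of Lemmas \ref{lem-radius} and \ref{lem-complete} use its local shape only through the convexity of $U\cap M$ in Step 1 of Lemma \ref{lem-radius}. This still holds, so (a) implies (b). Conversely, assume (b). A $d_M$-Cauchy sequence $\{p_k\}$ is Cauchy for $\lambda^2h$, so it converges in $N$ to a point $p$, which belongs to the closed set $M$. For large $k$, the point $p_k$ lies in a good ball centered at $p$, whence $d_M(p_k,p)\leq2\,d(p_k,p)\to0$.
\end{proof}

\end{document}
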